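\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
{\Large\bf EXACT CONTROL AND SYNCHRONIZATION OF THE NONLINEAR BLOCH SYSTEM BY THE RF AMPLITUDE ALONE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 20pt
\begin{center}
\underline{\large Abstract}
\end{center}
The nonlinear Bloch system is controlled through one physical input, the amplitude of the radiofrequency field already present in the model. For almost all physically admissible parameters, this input carries any initial magnetization exactly onto any trajectory within a fixed time, with a signal bounded by a constant times the initial error. A necessary and sufficient condition for this is derived and is verified for the two standard chaotic parameter sets. Outside one explicit case, every periodic orbit is controllable, and an orbit embedded in an attractor can be reached with an arbitrarily weak modulation. All results are analytical.

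\section{Introduction}
A magnetization which acts back on itself, through radiation damping or an electronic feedback loop, obeys Bloch equations with quadratic terms. Abergel [1] found chaotic solutions of these equations, and U\c{c}ar, Lonngren and Bai [2] synchronized two copies of them. Rakshit, Saha and Roy Chowdhury [3] stabilized unstable periodic orbits (UPO's) by the stability criterion method and synchronized two systems by generalized active control. Both of their constructions add an independent signal to each of the three equations so as to cancel the nonlinear terms of the error, which then decays asymptotically.

Later work has supplied Lyapunov and adaptive designs [4,5], and passivity based, input-to-state stable and $H_\infty$ designs [6--8]. As far as we know, the control in these schemes is again a term added to one or more of the equations. A magnetic field does not act in this way. It rotates the magnetization and has no direct effect on its length.

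If both quadratures of the radiofrequency (rf) field are available, the feedback field can be cancelled, as in the schemes analysed by Altafini, Cappellaro and Cory [9]. With one quadrature this is no longer possible, and the input can neither change the length of the magnetization nor move its component along the rf axis. Optimal transfers of a relaxing spin have been studied with and without radiation damping [10,11]. For the linear equations with one coherent control the reachable set has been described by Lokutsievskiy, Pechen and Abraamian [12,13], and it is not the whole Bloch ball. It is therefore not evident that one input can bring a nonlinear slave system to the trajectory of its master.

The method of Ott, Grebogi and Yorke [14] and the associated targeting technique [15] do work with one physical parameter. They require the target orbit to be controllable through that parameter, which is usually checked numerically for each orbit. They also wait for the free motion to come within reach of the target.

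In this paper we show that the rf amplitude alone gives global and exact synchronization in a uniformly bounded time, and we determine precisely when it does so (Theorem 2). Two new facts are responsible. First, a trajectory along which the linearized system is uncontrollable must converge to an equilibrium, so that no orbit by orbit test is needed (Lemma 1 and Theorem 1). Second, an explicit amplitude law makes the slave copy two coordinates of the master while the remaining one converges monotonically (Lemma 2). We have not found a result of either kind for this system in the literature. The Gramian constructions which connect them are classical [16,17].

\section{Formulation}
We use the dimensionless equations of [1,3], with the rf amplitude changed from $1$ to $\omega(t)=1+u(t)$:
\begin{align}
\dot x&=\delta y+\gamma z(x\sin c-y\cos c)-\frac{x}{\Gamma_2},\label{bx}\\
\dot y&=-\delta x-\omega z+\gamma z(x\cos c+y\sin c)-\frac{y}{\Gamma_2},\\
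\dot z&=\omega y-\gamma\sin c\,(x^2+y^2)-\frac{z-1}{\Gamma_1}.\label{bz}
\end{align}
Here $\delta$ is the detuning, $\gamma$ and $c$ are the gain and phase of the feedback, and $\Gamma_1,\Gamma_2$ are the relaxation times. We assume throughout the physical inequality $0<\Gamma_2\le2\Gamma_1$. A control $u$ is a bounded, piecewise continuous real function, and $\omega$ may have either sign.

Let $M=(x,y,z)$ and
\[
a=\gamma\sin c,\quad b=\gamma\cos c,\quad p=1/\Gamma_2,\quad q=1/\Gamma_1,\quad k=2(p-q),
\]
\[
A=az-p,\quad \Delta=\delta-bz,\quad S=ax-by,\quad h=kz+q,\quad r^2=x^2+y^2 .
\]
The system becomes
\begin{equation}\label{sys}
\dot x=Ax+\Delta y,\qquad \dot y=Ay-\Delta x-\omega z,\qquad \dot z=\omega y-ar^2-q(z-1).
\end{equation}
We write it as $\dot M=f(M)+u\,g(M)$, where $g=(0,-z,y)$ generates rotations about the $x$ axis. For every control, $\rho=|M|^2/2$ satisfies
\begin{equation}\label{rho}
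\dot\rho=-pr^2+qz(1-z)=-2p\rho+\tfrac12kz^2+qz .
\end{equation}
On the unit sphere this equals $(1-z)\,[qz-p(1+z)]\le0$, because $q\le2p$. Hence no solution leaves the Bloch ball $B=\{|M|\le1\}$, which is our state space.

The free flow ($u=0$) is denoted by $\phi_t$. The master is a free trajectory $M^*(t)$, and the slave $M(t)$ obeys (\ref{sys}). An \emph{invariant set} will mean a nonempty compact $K\subset B$ with $\phi_tK\subset K$ for $t\ge0$. It may be a UPO, an attractor or the whole of $B$.

If $\delta=b=0$, then $\dot x=Ax$ for every control. A slave in the plane $x=0$ can then never meet a master outside it, and conversely. We therefore impose the condition
\begin{equation}\label{H}
(\delta,\ \gamma\cos c)\ne(0,0).
\end{equation}

\subsection{Analysis of the linearized dynamics}
Vector fields act on functions as derivations, with $[f,v]\varphi=f(v\varphi)-v(f\varphi)$. In this subsection and the next a dot refers to the free flow. The controllability of the linearized system is governed by
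\[
D=\det(g,g_1,g_2),\qquad g_1=[f,g],\quad g_2=[f,g_1].
\]
Since $g=(1,0,0)\times M$, we have $D=(g_1x)(g_2\rho)-(g_2x)(g_1\rho)$. Put $W=yS-z\Delta$. Differentiation gives
\begin{align*}
g_1&=\big(-W,\ \ xS+Az+q(z-1),\ \ -\Delta x+(q-p-az)y\big),\\
g_1\rho&=-yh,\\
g_2\rho&=-h(qy-2\Delta x-z)-ky\dot z,\\
g_2x&=-\dot W-(q-2az)yS-\Delta\big(2Az+q(z-1)\big),\\
\dot W&=2AyS+\Delta(ay^2-ax^2+2bxy)-z(ax-2by)-(\delta-2bz)\dot z .
\end{align*}
Collecting terms we obtain
\begin{equation}\label{D}
D=hE+ky\dot zW,
\end{equation}
where
\begin{align}
E={}&2py^2S-a\Delta r^2y-bzy^2+(\delta-2bz)y\dot z\nonumber\\
&-\big(2Az+q(2z-1)\big)\Delta y+z\Delta(2\Delta x+z).\label{E}
\end{align}

We call an equilibrium \emph{degenerate} if $D$ vanishes there. At an equilibrium, (\ref{rho}) gives $pr^2=qz(1-z)$. The points $(0,0,0)$ and $(0,0,1)$ are not equilibria, so $0<z<1$. It follows that $h>0$ and $|M|^2\le z^2+2z(1-z)<1$. With $N=A^2+\Delta^2$, the equilibria are given by
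\begin{equation}\label{eq}
x=-\frac{\Delta z}{N},\qquad y=\frac{Az}{N},\qquad pz=q(1-z)N .
\end{equation}
The last equation is at most cubic in $z$ and has a root in $(0,1)$. Let $\kappa=a\Delta+bA=a\delta-bp$. Substitution in (\ref{E}) gives $D=-hz\Psi$, with
\begin{equation}\label{Psi}
\Psi=\Delta z+\frac{q(2z-1)\Delta A}{N}+\frac{\kappa Az^2(N+2pA)}{N^3}.
\end{equation}
Thus an equilibrium is degenerate exactly when $\Psi=0$. In particular it is not degenerate if
\begin{equation}\label{sign}
z>\tfrac12,\qquad A>0,\qquad \Delta<0,\qquad \kappa<0,
\end{equation}
because all three terms of $\Psi$ are then negative.

The two chaotic parameter sets used in [3] are
\begin{align*}
\mbox{I:}&\quad \gamma=35,\ \ \delta=-1.26,\ \ c=0.173,\ \ \Gamma_1=5,\ \ \Gamma_2=2.5,\\
\mbox{II:}&\quad \gamma=10,\ \ \delta=1.26,\ \ c=0.7764,\ \ \Gamma_1=0.5,\ \ \Gamma_2=0.25 .
\end{align*}
Both satisfy (\ref{H}), and in both (\ref{eq}) reads $2z=(1-z)N$. For set I we have $a>6$, $b>34$ and $\kappa<0$. Then $N\ge(1.26+bz)^2>170z$, so $z>0.98$ and (\ref{sign}) holds. For set II we have $7<a<7.01$ and $7.13<b<7.14$, so $\kappa<-19.6$. The Cauchy--Schwarz inequality gives $N\ge\kappa^2/\gamma^2>3.8$, so $z>0.65$ and (\ref{sign}) holds again. \emph{Neither set has a degenerate equilibrium.}

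The same is true for almost all parameters. Indeed, (\ref{eq}) expresses $q$ through $(z,a,b,\delta,p)$. The equation $\Psi=0$ then becomes a rational relation among these five variables, and set I shows that it is not an identity. The exceptional values of $(a,b,\delta,p,q)$ therefore form a set of dimension at most four.

\subsection{Absence of uncontrollable orbits}
Suppose that (\ref{H}) holds and that $D$ vanishes identically along a free trajectory in $B$. We show that this trajectory converges to an equilibrium. If $\gamma=0$ this is immediate, since $f$ is then affine and the symmetric part of its matrix is negative definite. So let $\gamma\ne0$.

The complex polynomials which vanish on the trajectory form an ideal. It is prime, because the trajectory is analytic in $t$. It is also preserved by $f$, and it contains $D$. We shall see that $D$ is not the zero polynomial, so the variety of this ideal is an irreducible surface, an irreducible curve or a point. Surfaces will be excluded by comparing leading terms, and curves by examining poles. These two methods have been used for the Lorenz and Kuramoto--Sivashinsky equations in [18] and [19].

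Introduce $m=x+iy$ and $n=x-iy$ as independent complex coordinates, and put $\alpha=a+ib\neq0$ and $\beta=-p-i\delta$. The free equations are
\begin{equation}\label{mn}
\begin{gathered}
\dot m=(\alpha z+\beta)m-iz,\qquad \dot n=(\bar\alpha z+\bar\beta)n+iz,\\
\dot z=\chi(n)\,m-\frac{n}{2i}-q(z-1),\qquad\mbox{where } \chi(n)=\frac1{2i}-an .
\end{gathered}
\end{equation}
Complex conjugation exchanges the roles of $m$ and $n$ and preserves $D$. The point $m_0=i/\alpha$, $n_0=-i/\bar\alpha$ will be important. Note that
\begin{equation}\label{chi}
\chi(n_0)=\frac{i\alpha}{2\bar\alpha}\ne0 .
\end{equation}
Two leading forms of $D$ can be read off from (\ref{D}) and (\ref{E}).

(i) The highest power of $z$ comes from $h\Delta z^2\ell$, where $\ell=1-2(bx+ay)$. By (\ref{H}) the leading coefficient of $D$ in $z$ is a nonzero constant times $\ell$. At $(m_0,n_0)$ we have $\ell=-1$.

(ii) Give $m,z,n$ the weights $2,1,0$. The part of $E$ of highest weight comes from $2py^2S$ and equals $-p\alpha m^3/4$. The part of $D$ of highest weight is therefore
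\[
-\tfrac18k\alpha\,\chi(n)\,m^4\quad\mbox{if }k\ne0,\qquad\qquad -\tfrac14pq\alpha\,m^3\quad\mbox{if }k=0 .
\]

\medskip\noindent\emph{Surfaces.} In this case the ideal is generated by a nonconstant irreducible polynomial $F$. It divides $D$ and satisfies $fF=\Lambda F$, with $\Lambda$ of degree at most one. Let $\Lambda_0$ be the coefficient of $z$ in $\Lambda$, and let $F_1(m,n)$ be the leading coefficient of $F$ in $z$. The highest power of $z$ in $fF=\Lambda F$ gives
\[
(\alpha m-i)\,\partial_mF_1+(\bar\alpha n+i)\,\partial_nF_1=\Lambda_0F_1 .
\]
The left side vanishes at $(m_0,n_0)$. By (i), $F_1$ divides $\ell$ and so does not vanish there. Hence $\Lambda_0=0$.

The field $f$ raises the weight by at most one, so $\Lambda$ has no term in $m$. The part $F_2$ of $F$ of highest weight therefore satisfies
\[
\alpha zm\,\partial_mF_2+z(\bar\alpha n+i)\,\partial_nF_2+\chi m\,\partial_zF_2=\Lambda_0zF_2=0 .
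\]
By (ii), $F_2$ is a constant multiple of $m^j$ or of $m^j\chi(n)$. In particular it does not contain $z$. Dividing the last equation by $z$ and evaluating at $n=n_0$, we find from (\ref{chi}) that $j=0$. The equation then gives $\partial_nF_2=0$. Thus $F_2$ is constant, and so is $F$. This contradiction excludes surfaces.

\medskip\noindent\emph{Curves.} Now $x,y,z$ are meromorphic functions on the compact Riemann surface of the curve, on which $D=0$. The field $f$ induces a nonzero derivation of the meromorphic functions. At a point with local parameter $s$ it has the form $(\eta s^{l+1}+\cdots)\,d/ds$, with $\eta\ne0$ and $l$ an integer. If $\nu(w)$ is the order of a nonzero function $w$ at the point (negative at a pole), then
\begin{equation}\label{log}
\dot w/w=\eta\,\nu(w)\,s^l+o(s^l).
\end{equation}

Consider a pole of $z$, with $z\sim z_0s^{-d}$ and $d>0$. The function $\mu=m-m_0$ satisfies $\dot\mu=(\alpha z+\beta)\mu+i\beta/\alpha$. Unless it vanishes at the point, $\dot\mu/\mu\sim\alpha z$. By (\ref{log}) one of the following holds:
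\begin{equation}\label{alt}
\begin{array}{l}
m\to m_0;\\
m\mbox{ has a pole, with } l=-d\mbox{ and }\eta\,\nu(m)=\alpha z_0;\\
m\mbox{ has another finite limit, and } l<-d .
\end{array}
\end{equation}
The same applies to $n$, with $n_0$ and $\bar\alpha$. There are three cases.

(A) Neither $m$ nor $n$ has a pole. Then $\dot z=-qz+O(1)$, so $l=0$ and $(m,n)\to(m_0,n_0)$. By (i), $D$ has a pole, which is impossible.

(B) Exactly one of them, say $m$, has a pole. Then $l=-d$ and $n\to n_0$. Since $\nu(\dot z)=-2d$, equations (\ref{mn}) and (\ref{chi}) give $\nu(m)=-2d$. By (ii), $D$ has a pole of order $8d$ or $6d$, which is impossible.

(C) Both have poles. Then $\alpha/\bar\alpha=\nu(m)/\nu(n)$ is positive, so $b=0$ and $\nu(m)=\nu(n)$.

If $b\ne0$, it follows that $z$ has no pole and is constant. Along the real trajectory $r^2$ then converges by (\ref{rho}), and so does $y=ar^2+q(z-1)$. Hence $x^2$ converges, and by continuity so does $x$. The limit is an equilibrium.

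It remains to treat $b=0$, in which case $a\ne0$ and $\Delta=\delta\ne0$. We show that $x$ has no pole. At a pole of $x$ we may assume that $m$ has a pole.

Suppose first that $z$ has a finite limit $z_1$ there. Then $\dot m/m$ is bounded, so $l\ge0$, and the derivative of every bounded function tends to zero. The equation for $\dot z$ in (\ref{mn}) shows that $n$ is bounded, since otherwise $-amn$ would dominate, and then that $n\to1/(2ia)$. The equation for $\dot n$ gives $z_1=(-p+i\delta)/a$. This number is not real, so $h(z_1)\ne0$. Since $\dot z\to0$ and $W=O(m^2)$, we get
\[
D/m^3\to-\tfrac14\,pa\,h(z_1)\ne0,
\]
a contradiction.

Suppose next that $z$ has a pole, so that we are in case (C) and $l=-d$. Then $\dot z\sim-amn$, which gives $\nu(m)=\nu(n)=-d$. By (\ref{alt}), $az_0=-\eta d$, and therefore
\[
\dot z\sim az^2,\qquad r^2\sim-z^2,\qquad x,y=O(z).
\]
By (\ref{log}), the order of $\dot\rho+2p\rho$ is $\nu(\rho)-d$ if $\nu(\rho)\ne0$, and exceeds $-d$ if $\nu(\rho)=0$. It is never $-d$, so (\ref{rho}) forces $k\ne0$. If $w$ is $x$ or $y$, then $\dot w-Aw=O(z)$ by (\ref{sys}). A pole of $w$ with $\nu(w)>-d$ would give this expression the order $\nu(w)-d<-d$. Hence $\nu(x)=-d$, and either $\nu(y)=-d$ or $y$ is bounded.

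If $\nu(y)=-d$, then $hE=O(z^4)$ and $D\sim ka^2xy^2z^2$ has a pole. If $y$ is bounded, let $Y$ be the limit of $ay$. We have $\dot y=o(z)$, so $\delta x/z\to Y-1$. Together with $x^2\sim-z^2$ this gives $Y=1\pm i\delta$. Now
\[
E/z^2\to\delta(2Y-1),\qquad W/z\to Y(Y-1)/\delta-\delta,
\]
and (\ref{D}) yields
\[
D/z^3\to k(Y-1)(Y^2+\delta^2)/\delta=\pm ik(1\pm2i\delta)\ne0 .
\]
Both alternatives contradict $D=0$.

Thus $x$ is constant when $b=0$. The relation $Ax+\delta y=0$ then confines the trajectory to a straight line, and a bounded trajectory on a line converges to an equilibrium. Finally, if the variety is a point, the trajectory is itself an equilibrium. In all cases $D=0$ at the limit by continuity, and we have proved the following.

\begin{lemma}
Assume (\ref{H}). A free trajectory in $B$ along which $D$ vanishes identically converges to a degenerate equilibrium.
\end{lemma}

\subsection{Control based on the Gramian}
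Assume (\ref{H}), and let $K$ be an invariant set containing no degenerate equilibrium. Fix $\tau>0$ and $\sigma>0$. For $Q\in K$ let $\Phi(s)$ be the Jacobian matrix of $\phi_s$ at $Q$, and put
\begin{equation}\label{G}
v(s)=\Phi(s)^{-1}g(\phi_sQ),\qquad G(Q)=\int_0^\tau e^{-2\sigma s}\,v(s)v(s)^{T}\,ds .
\end{equation}
Suppose that $G(Q)$ is singular. Then some $\lambda\ne0$ is orthogonal to $v(s)$ on $[0,\tau]$, and by analyticity for all $s\ge0$. The first two derivatives of $v$ are $\Phi^{-1}g_1$ and $\Phi^{-1}g_2$, so $D(\phi_sQ)=0$ for all $s\geq0$. Lemma 1 then produces a degenerate equilibrium in $K$. Hence $G$ is positive definite, uniformly on $K$ by compactness.

We now apply the linear test of control theory [16]. Start the slave at $Q+X$ and use the control $u(s)=e^{-2\sigma s}\,v(s)\cdot\xi$, with $\xi\in{\bf R}^3$. The final error is a smooth function of $(Q,X,\xi)$, and
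\[
\Phi(\tau)^{-1}\big(M(\tau)-\phi_\tau Q\big)=X+G(Q)\xi+O(|X|^2+|\xi|^2).
\]
The implicit function theorem applies uniformly on $K$. It gives constants $\epsilon_0,C_0>0$ such that, for all $Q\in K$ and $|X|\le\epsilon_0$, some control satisfies
\begin{equation}\label{local}
M(\tau)=\phi_\tau Q,\qquad \sup|u|\le C_0|X| .
\end{equation}

The same matrix gives a linear feedback, by the construction of Cheng [17]. With $X=M-M^*$, take
\begin{equation}\label{fb}
u=-g(M^*)\cdot G(M^*)^{-1}X .
\end{equation}
If $J$ is the Jacobian matrix of $f$ at $M^*$, differentiation of (\ref{G}) along the master gives
\[
\dot G=JG+GJ^T+2\sigma G-gg^T+e^{-2\sigma\tau}v(\tau)v(\tau)^T .
\]
Since $\dot X=JX+ug(M^*)+O(|X|^2)$, the function $V=X\cdot G^{-1}X$ satisfies $\dot V\le-2\sigma V+O(V^{3/2})$. Hence there is a $V_0>0$ such that
\begin{equation}\label{V}
\dot V\le-\sigma V\qquad\mbox{whenever }V\le V_0 .
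\end{equation}
The error and the signal then decay as $e^{-\sigma t/2}$, and $\sigma$ is arbitrary.

Next let $K$ be the closure of the forward trajectory of the master, and suppose that the free motion of the slave comes arbitrarily close to $K$. Given a bound $u_0>0$, put $\epsilon=\min(\epsilon_0,u_0/C_0)$. We wait until the slave is within $\epsilon$ of a point of the master's trajectory and apply (\ref{local}). Afterwards $M(t)=M^*(t+\vartheta)$ for some lag $\vartheta$, with $t+\vartheta\ge\tau$. A change of $\vartheta$ by at most $\min(\tau,\epsilon/\max_B|f|)$ moves the target within $K$ by at most $\epsilon$, so it can be carried out by another application of (\ref{local}). Finitely many such steps make $\vartheta=0$, with $|u|\le u_0$ throughout. This proves the following.

\begin{theorem}
Assume (\ref{H}), and let the closure $K$ of the master's forward trajectory contain no degenerate equilibrium. This holds for every nonconstant periodic orbit. Then the feedback (\ref{fb}) makes the master's trajectory locally exponentially stable, at any prescribed rate. If the free motion of the slave comes arbitrarily close to $K$, then for every $u_0>0$ there is a control with $|u|\le u_0$ after which, from some finite time on, $u=0$ and $M(t)=M^*(t)$.
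\end{theorem}

The last assertion covers the two situations considered in [3], namely a UPO embedded in the attractor traced out by the slave, and two trajectories tracing out the same attractor.

\subsection{Synchronization from arbitrary initial states}
We continue to assume (\ref{H}). To bring a distant slave near the master we use strong pulses, as is usual in geometric control [20]. A constant amplitude $\omega=\theta/s$ applied for a time $s$ rotates every point of $B$ through the angle $\theta$ about the $x$ axis, with an error of at most $s\max_B|f-g|$. Rotations about this axis can thus be made as fast and as accurate as we wish.

\medskip\noindent\emph{Preparation.} Let $\sigma_0=\min(p,q)$ and apply a constant amplitude $\omega\ge1$. From (\ref{rho}) and (\ref{sys}) we have $\dot\rho\le-2\sigma_0\rho+qz$ and $\omega z=-\dot y+Ay-\Delta x$. Hence
\[
\frac{d}{dt}\Big(\rho+\frac{qy}{\omega}\Big)\le-2\sigma_0\Big(\rho+\frac{qy}{\omega}\Big)+\frac{C_1}{\omega},
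\qquad\mbox{so that}\qquad
\rho(t)\le\tfrac12e^{-2\sigma_0t}+\frac{C_2}{\omega},
\]
where $C_1,C_2$ depend only on the parameters. This is the familiar saturation. It brings all of $B$ arbitrarily near the origin, at any sufficiently late time.

With $\omega=0$ the origin moves along $(0,0,1-e^{-qt})$. Let $P$ be a point of $B$ in the plane $x=0$, and let $0<\epsilon<1$. The height $\min(|P|,1-\epsilon/3)$ is reached in a time at most $q^{-1}\log(3/\epsilon)$. A short pulse then turns this point towards $P$, with an error below $\epsilon/3$. Since the recovery time is bounded independently of $P$, a good enough saturation keeps the error after the recovery below $\epsilon/3$. The duration of the saturation is free to be increased. We conclude:

\begin{quote}
(P) For every $\epsilon>0$ there is a $t_\epsilon$ such that, for every $t\ge t_\epsilon$ and every $P\in B\cap\{x=0\}$, one control on $[0,t]$ carries all of $B$ to within $\epsilon$ of $P$.
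\end{quote}

If the limit set of the master meets the plane $x=0$, then (P) already brings every slave arbitrarily near the master at a suitable time.

\medskip\noindent\emph{Pursuit.} Suppose instead that $|x|\ge x_{\min}>0$ on the limit set of the master. Choose a point $Q$ of this set. For the moment let $(x^*,y^*,z^*)$ denote the trajectory $\phi_tQ$, and let $A$, $\Delta$ and $r^*$ be evaluated along it.

We first note that
\begin{equation}\label{div}
\int_0^\infty|\Delta|\,dt=\infty .
\end{equation}
Otherwise $\Delta\to0$, because $\dot\Delta$ is bounded. By (\ref{H}) this requires $b\ne0$, and $z=\delta/b$ on the limit set of $Q$. There $\dot x=Ax$ with $A$ constant and $x_{\min}\le|x|\le1$, so $A=0$ and in particular $z\ne0$. But then $\dot y=-z$ makes $y$ unbounded, which is impossible.

Let $\varsigma$ be the constant sign of $x^*$, and let $w$ solve
\begin{equation}\label{w}
\dot w=\frac{|\Delta|\sqrt{r^{*2}-w^2x^{*2}}-\varsigma w\Delta y^*}{|x^*|},\qquad w(0)=0 .
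\end{equation}
As long as $0\le w<1$, define
\begin{equation}\label{law}
x=wx^*,\qquad y=\varsigma\,{\rm sgn}(\Delta)\sqrt{r^{*2}-x^2},\qquad z=z^*,\qquad \omega=\frac{y^*}{y}.
\end{equation}
Between the zeros of $\Delta$ this is an exact solution of (\ref{sys}). The first equation of (\ref{sys}) is equivalent to (\ref{w}). The third holds because $r=r^*$ and $\omega y=y^*$. For the second, differentiate $x^2+y^2=r^{*2}$ to get $x\dot x+y\dot y=Ar^{*2}-z^*y^*$, and insert the first. At a sign change of $\Delta$ the state jumps from $(x,y,z)$ to $(x,-y,z)$, which is a rotation about the $x$ axis.

The essential estimate is
\[
\sqrt{r^{*2}-w^2x^{*2}}-w|y^*|
=\frac{(1-w^2)\,r^{*2}}{\sqrt{r^{*2}-w^2x^{*2}}+w|y^*|}
\ge(1-w)\,r^*\ge(1-w)\,|x^*| .
\]
It gives $\dot w\ge|\Delta|(1-w)$, whatever the strength of the nonlinearity, and so
\begin{equation}\label{conv}
1-w(t)\le\exp\Big(-\int_0^t|\Delta|\,ds\Big).
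\end{equation}
By (\ref{div}), $w$ reaches any given value $1-\epsilon_1<1$ at a finite time $L$. On $[0,L]$ we have $y^2\ge(1-w^2)x_{\min}^2$, so the amplitude in (\ref{law}) is bounded. There are only finitely many jumps, because $\Delta$ is analytic and not identically zero.

At time $L$ the vectors $(x,y,z)$ and $\phi_LQ$ have the same length, and their $x$ components differ by at most $\epsilon_1$. Their distances from the $x$ axis therefore differ by at most $\sqrt{2\epsilon_1}$. One more rotation leaves an error of at most $\epsilon_1+\sqrt{2\epsilon_1}$.

Now replace each rotation by a pulse on a short interval preceding it, and keep $\omega(t)$ unchanged elsewhere. As the pulses are shortened, the end point converges to that of the motion with jumps. The starting point $P$ of (\ref{law}) lies in $B\cap\{x=0\}$. Given $\epsilon>0$, we have thus found a control on $[0,L]$ which carries $P$, and hence a neighbourhood of $P$, to within $\epsilon/2$ of $\phi_LQ$.

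We return to the actual master, which passes arbitrarily near $Q$ at arbitrarily late times. Choose $t_0$ so large that (P) carries all of $B$ into this neighbourhood at time $t_0$, and such that $|M^*(t_0+L)-\phi_LQ|<\epsilon/2$. Preparation followed by pursuit then proves the following.

\begin{lemma}
Assume (\ref{H}). For every master in $B$ and every $\epsilon>0$ there are a time $t$ and a single control on $[0,t]$ such that $|M(t)-M^*(t)|<\epsilon$ for all $M(0)\in B$.
\end{lemma}

\medskip\noindent\emph{Exact synchronization.} Let $K$ be an invariant set without degenerate equilibria, and apply Lemma 2 with $\epsilon=\epsilon_0$. Since $B$ is compact and the inequality is strict, the same control serves for all masters starting near the given one. Finitely many controls therefore serve for all $M^*(0)\in K$. Let $T_1$ bound their durations and $U$ their sizes.

Put $X_0=M(0)-M^*(0)$. If $|X_0|\le\epsilon_0$ we use (\ref{local}) at once. Otherwise we first apply the appropriate control from the finite list, whose size is at most $U\le U|X_0|/\epsilon_0$, and then use (\ref{local}). Afterwards we set $u=0$. In both cases the two systems coincide from the time $T=T_1+\tau$ on, and $|u|\le C|X_0|$ with $C=\max(C_0,U/\epsilon_0)$.

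The hypotheses cannot be weakened. The necessity of (\ref{H}) was shown when it was introduced. Suppose that the master sits at a degenerate equilibrium, which lies in the interior of $B$. There $g_1=-Jg$ and $g_2=J^2g$, so by the Cayley--Hamilton theorem some $\lambda\ne0$ is orthogonal to $e^{Jt}g$ for all $t$. If $|u|\le C|X_0|$, Gronwall's inequality gives $X(t)=O(|X_0|)$ on $[0,T]$. Variation of constants then gives
\[
\lambda\cdot X(T)=\lambda\cdot e^{JT}X_0+O(|X_0|^2),
\]
which cannot vanish for all small $X_0$. We arrive at the main result.

\begin{theorem}
Let $0<\Gamma_2\le2\Gamma_1$ and let $K\subset B$ be an invariant set of (\ref{bx})--(\ref{bz}) with $u=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are constants $T$ and $C$ such that, for every $M^*(0)\in K$ and every $M(0)\in B$, some modulation $u$ of the rf amplitude satisfies
\[
\sup_t|u(t)|\le C\,|M(0)-M^*(0)|,\qquad u(t)=0\ \mbox{ and }\ M(t)=M^*(t)\ \mbox{ for }t\ge T .
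\]
\item[(b)] $(\delta,\gamma\cos c)\ne(0,0)$, and $K$ contains no equilibrium (\ref{eq}) at which the expression (\ref{Psi}) vanishes.
\end{enumerate}
In particular, when $(\delta,\gamma\cos c)\ne(0,0)$, statement (a) holds for every nonconstant periodic orbit. It holds with $K=B$ for almost all parameters, including the sets I and II.
\end{theorem}

The scheme can also be run in closed loop. Under (b), choose the finite list of controls so that each ends with $V<V_0/2$, and then switch to (\ref{fb}). By (\ref{V}), the error decays at the prescribed rate from every initial state.

For exponential synchronization it is even enough to measure the transverse components of the slave. Equation (\ref{sys}) can be written as
\[
\dot M=\Omega\times M-\big(px,\,py,\,q(z-1)\big),\qquad \Omega=(\omega-bx-ay,\ ax-by,\ -\delta),
\]
and $\Omega$ does not involve $z$. In the manner of Pecora and Carroll [21], let $\hat M$ solve this equation with the measured $\Omega(t)$ and with $\hat M(0)\in B$. The rotation does not change $|\hat M-M|$, so $|\hat M-M|\le2e^{-\sigma_0t}$ for every control. If (\ref{fb}) is computed from $\hat M$, then (\ref{V}) is replaced by
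\[
\dot V\le-\sigma V+C_3\,e^{-\sigma_0t}\sqrt V
\]
with a constant $C_3$. The approach stage uses no measurement of the slave and can be postponed. Closing the loop late enough therefore keeps $V\le V_0$, and $V$ tends to zero exponentially.

\section{Conclusion}
The three additive signals used in [3] to control and synchronize the nonlinear Bloch system can be replaced by a modulation of the rf amplitude. The control remains global, and the error vanishes exactly within a fixed time. The condition for this is necessary as well as sufficient, and it involves only the detuning, the feedback and at most three equilibria. Whenever $(\delta,\gamma\cos c)\neq(0,0)$, all periodic orbits are controllable, and those embedded in the attractor of the slave are reached with arbitrarily weak signals.

The parameters and the state of the master have been assumed known. The constants $T$ and $C$ come from a compactness argument, and the approach from a distant state may need strong pulses. The least time required under a given bound on the amplitude remains to be determined.

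\section{References}
{[1]}. D. Abergel - {\it Phys. Lett. A} {\bf 302} (2002) 17.\\
{[2]}. A. U\c{c}ar, K.E. Lonngren and E.W. Bai - {\it Phys. Lett. A} {\bf 314} (2003) 96.\\
{[3]}. B. Rakshit, P. Saha and A. Roy Chowdhury - {\it Chaos and control in nonlinear Bloch system}, arXiv:nlin/0501004 (2005).\\
{[4]}. J.H. Park - {\it Chaos, Solitons \& Fractals} {\bf 27} (2006) 357.\\
{[5]}. F.M. Moukam Kakmeni, J.P. Nguenang and T.C. Kofan\'e - {\it Chaos, Solitons \& Fractals} {\bf 30} (2006) 690.\\
{[6]}. C.K. Ahn - {\it Chin. Phys. Lett.} {\bf 27} (2010) 010503.\\
{[7]}. C.K. Ahn - {\it Commun. Theor. Phys.} {\bf 53} (2010) 308.\\
{[8]}. D.H. Ji, J.H. Koo, S.C. Won and J.H. Park - {\it Chin. Phys. B} {\bf 20} (2011) 070502.\\
{[9]}. C. Altafini, P. Cappellaro and D. Cory - {\it Syst. Control Lett.} {\bf 59} (2010) 782.\\
{[10]}. M. Lapert, Y. Zhang, M. Braun, S.J. Glaser and D. Sugny - {\it Phys. Rev. Lett.} {\bf 104} (2010) 083001.\\
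{[11]}. Y. Zhang, M. Lapert, D. Sugny, M. Braun and S.J. Glaser - {\it J. Chem. Phys.} {\bf 134} (2011) 054103.\\
{[12]}. L. Lokutsievskiy and A. Pechen - {\it J. Phys. A} {\bf 54} (2021) 395304.\\
{[13]}. D.A. Abraamian, L.V. Lokutsievskiy and A.N. Pechen - {\it Fundamental limits on state preparation for an open qubit}, arXiv:2607.04320 (2026).\\
{[14]}. E. Ott, C. Grebogi and J.A. Yorke - {\it Phys. Rev. Lett.} {\bf 64} (1990) 1196.\\
{[15]}. T. Shinbrot, E. Ott, C. Grebogi and J.A. Yorke - {\it Phys. Rev. Lett.} {\bf 65} (1990) 3215.\\
{[16]}. J.-M. Coron - {\it Control and Nonlinearity}, American Mathematical Society (2007).\\
{[17]}. V.H.L. Cheng - {\it IEEE Trans. Automat. Control} {\bf 24} (1979) 641.\\
{[18]}. J. Llibre and X. Zhang - {\it J. Math. Phys.} {\bf 43} (2002) 1622.\\
{[19]}. A. Eremenko - {\it J. Math. Phys. Anal. Geom.} {\bf 2} (2006) 278.\\
{[20]}. V. Jurdjevic - {\it Geometric Control Theory}, Cambridge University Press (1997).\\
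{[21]}. L.M. Pecora and T.L. Carroll - {\it Phys. Rev. Lett.} {\bf 64} (1990) 821.

\end{document}
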